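\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\KK{\mathbb K}
\newcommand\UU{\mathbb U}
\newcommand\XX{\mathbb X}
\newcommand\bS{\mathbb S}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[McKean-Vlasov FBSDEs by transposition]{Forward-Backward Systems of McKean-Vlasov Control: A Short Proof of Unique Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Carmona and Delarue: the forward-backward system attached to the optimal control of McKean-Vlasov dynamics has a unique solution when the dynamics are affine and the costs are convex. We read the backward equation as the Hilbert space transpose of the forward one, so that one Neumann series solves both. What remains is a strongly monotone equation for the control, which is solved by one contraction. Finally we deduce that this control is optimal and that the solution is Lipschitz in the initial condition.
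\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The aim of this note is to give a short and self-contained proof of the main existence and uniqueness result of Carmona and Delarue \cite[Theorem 5.1]{CD}, under its original assumptions. That result concerns the Forward-Backward Stochastic Differential Equation (FBSDE) which the Pontryagin principle associates with a control problem of McKean-Vlasov type. The time horizon is arbitrary, and the volatility may be degenerate and may depend on the state, on its mean and on the control.

Two methods of proof are in use. The original one, see also \cite[Theorem 6.19]{CDbook}, is the continuation method of Hu, Peng and Wu \cite{HuPeng,PengWu}. The system is embedded in a family of systems with arbitrary inputs, a stability estimate is proved uniformly over the family, and solvability is carried along it in small steps. Recent extensions such as \cite{BHTY,HMP} proceed in this way. The second method, the shorter of the two, is variational; see Bensoussan, Graber and Yam \cite{BGY} and, for a controlled volatility, Bensoussan, Huang and Yam \cite{BHY}. One shows that the cost has a minimizer and applies the maximum principle to it. The work then lies in that principle. One must solve the state equation, solve a backward equation of mean field type, differentiate the cost, and identify the derivative by It\^o's formula. Uniqueness for the FBSDE calls in addition for the sufficient form of the principle.

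The proof in Section \ref{se:fbsde} takes as unknown the pair formed by the drift and the volatility of the state. This pair lives in the same Hilbert space as the adjoint pair $(Y,Z)$. On that space the state equation is governed by an operator $\Id-K$, with $K$ of Volterra type, and the adjoint equation is governed by $\Id-K^*$. Inverting the first inverts the second. The FBSDE thus becomes one equation for the control, whose strong monotonicity is the convexity assumption itself, and one contraction gives existence and uniqueness together. We use no existence theorem or a priori estimate for forward or backward equations, no It\^o formula, no derivative of the cost functional and no compactness. Neither the maximum principle nor any other result of \cite{CD} is invoked.

The ingredients have earlier sources, and our contribution is to combine them into a proof of this theorem. Describing an It\^o process by its coefficients, and obtaining the backward equation as a dual object, goes back to Bismut \cite{Bismut}. L\"u and Zhang \cite{LuZhang} solve backward equations by transposition. The closest precedent for the linear part of our argument is Yong \cite{Yong}, who treats linear-quadratic mean field problems with integral operators and their adjoints. For the nonlinear part it is Meynard \cite{Meynard}, who characterizes the equilibrium of a mean field game as the zero of a Lipschitz, strongly monotone operator on controls, in order to compute it. There the drift is, up to sign, the control and the volatility is constant, so that $K=0$. A related operator appears in Keyworth \cite{Keyworth}, where existence is obtained by continuation. The contraction we use is that of Zarantonello \cite{Zarantonello}.

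\section{\textbf{Probabilistic Set-Up}}

Fix $T>0$ and a complete probability space $(\Omega,\cF,\PP)$ carrying an $m$-dimensional Wiener process $W$. The filtration $(\cF_t)_{0\le t\le T}$ is the completed one generated by $W$ and by a $\sigma$-field $\cF_0$ independent of $W$. We write $\HH^{2,n}$ for the Hilbert space of progressively measurable $\RR^n$-valued processes that are square integrable for $dt\otimes d\PP$. We write $\bS^2$ for the continuous adapted $\RR^d$-valued processes with $\|X\|_{\bS^2}^2=\EE\sup_{t}|X_t|^2<\infty$.

Let $\xi\in L^2(\Omega,\cF_0,\PP;\RR^d)$. The control problem is to minimize
\[
J(\alpha)=\EE\biggl[\int_0^T f(t,X_t,\PP_{X_t},\alpha_t)\,dt+g(X_T,\PP_{X_T})\biggr]
\]
over $\alpha\in\UU=\HH^{2,k}$, where $\PP_{X_t}$ is the law of $X_t$ and
\begin{equation}
\label{eq:state}
dX_t=b(t,X_t,\PP_{X_t},\alpha_t)\,dt+\sigma(t,X_t,\PP_{X_t},\alpha_t)\,dW_t,\qquad X_0=\xi .
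\end{equation}

From stochastic calculus we need It\^o's isometry, Doob's $L^2$ inequality, and the martingale representation theorem \cite[Chapter III, \S4]{JS}. The last states that, for each $\zeta\in L^2(\Omega,\cF_T,\PP;\RR^d)$, there is a unique $Z\in\HH^{2,d\times m}$ with
\begin{equation}
\label{eq:mrt}
\zeta=\EE[\zeta\,|\,\cF_0]+\int_0^T Z_t\,dW_t .
\end{equation}

\subsection*{Notations}
The space $\cP_2(\RR^d)$ of probability measures with a finite second moment carries the Wasserstein distance $W_2$. For $\mu$ in this space, $\bar\mu$ is the mean and $\|\mu\|_2^2$ the second moment. A dot stands for a Euclidean inner product and $\dagger$ for the corresponding transposition. In Hilbert spaces of processes we use $\langle\cdot,\cdot\rangle$ and $*$ instead. Variables with a tilde are copies, taken jointly, on a second probability space with expectation $\tilde\EE$. The letter $C$ denotes constants depending only on $T$ and on the bounds in the assumptions.

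\section{\textbf{Preliminaries}}

\subsection{Derivatives with Respect to a Measure}
Derivatives in $\mu$ are those of P.-L. Lions, see \cite[Section 6]{Cardaliaguet}. A function $h$ on $\cP_2(\RR^d)$ is differentiable if $X\mapsto h(\PP_X)$ is Fr\'echet differentiable on the $L^2$ space of an atomless Polish probability space. The gradient at a variable $X$ of law $\mu$ is written $\partial_\mu h(\mu)(X)$, with $\partial_\mu h(\mu)\in L^2(\mu;\RR^d)$.

\begin{remark}
\label{re:version}
To write the FBSDE at all, one needs a version of $\partial_\mu f(t,x,\mu,\alpha)(y)$ that is Borel in its five arguments. A standard argument provides one when $f$ is Borel. For a dyadic cube $Q$ and $e\in\RR^d$, let $\mu_n$ be the image of $\mu$ under $y\mapsto y+n^{-1}{\bf 1}_Q(y)e$. Then
\[
\int_Q e\cdot\partial_\mu f(t,x,\mu,\alpha)(y)\,\mu(dy)=\lim_{n\to\infty} n\bigl[f(t,x,\mu_n,\alpha)-f(t,x,\mu,\alpha)\bigr]
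\]
is Borel in $(t,x,\mu,\alpha)$. Hence the $\mu$-average of $\partial_\mu f(t,x,\mu,\alpha)$ over the cube of generation $j$ containing $y$ is jointly Borel (with $0/0=0$). By martingale convergence, these averages tend to $\partial_\mu f(t,x,\mu,\alpha)(y)$ for $\mu$-a.e. $y$. We take their limit where it exists and $0$ elsewhere, and do likewise for $g$. The choice of a Borel version plays no role below, as $y$ is always a random variable of law $\mu$, independent of the other arguments.
\end{remark}

\subsection{Strongly Monotone Maps}
We recall Zarantonello's lemma with its proof.

\begin{lemma}
\label{le:zar}
Let $F$ be an $\ell$-Lipschitz map of a real Hilbert space into itself, and assume that $\langle F(a')-F(a),a'-a\rangle\ge\kappa\|a'-a\|^2$ for all $a,a'$, where $0<\kappa\le \ell$. Then $F$ has a unique zero $a^\star$. It is the limit of the iterates of $a\mapsto a-\kappa \ell^{-2}F(a)$, and $\kappa\|a-a^\star\|\le\|F(a)\|$ for every $a$.
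\end{lemma}

\begin{proof}
With $\rho=\kappa/\ell^2$, expanding the square gives
\[
\bigl\|a'-a-\rho\bigl(F(a')-F(a)\bigr)\bigr\|^2\le(1-2\rho\kappa+\rho^2\ell^2)\|a'-a\|^2=(1-\kappa^2/\ell^2)\|a'-a\|^2,
\]
so Banach's fixed point theorem applies. The last claim follows from $\kappa\|a-a^\star\|^2\le\langle F(a),a-a^\star\rangle$.
\end{proof}

\section{\textbf{Solvability of the Forward-Backward System}}
\label{se:fbsde}

\subsection{Assumptions}
The hypotheses are those of \cite[Section 5.1]{CD}, with the same labels. All bounds are uniform in $t$.
\vskip 4pt

(B1) For bounded measurable deterministic coefficients $b_i$, $\sigma_i$ of the appropriate dimensions,
\begin{align*}
b(t,x,\mu,\alpha)&=b_0(t)+b_1(t)\bar\mu+b_2(t)x+b_3(t)\alpha\in\RR^d,\\
\sigma(t,x,\mu,\alpha)&=\sigma_0(t)+\sigma_1(t)\bar\mu+\sigma_2(t)x+\sigma_3(t)\alpha\in\RR^{d\times m}.
\end{align*}

(B2) The costs $f$ and $g$ are Borel, and continuously differentiable in $(x,\mu,\alpha)\in\RR^d\times\cP_2(\RR^d)\times\RR^k$. The function $f(\cdot,0,\delta_0,0)$ is bounded. The first derivatives of $f$ and $g$ are bounded by $L(1+|x|+\|\mu\|_2+|\alpha|)$, those in $\mu$ being measured in $L^2(\mu;\RR^d)$. In particular, $f$ and $g$ grow at most quadratically.
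\vskip 4pt

(B3) The derivatives $\partial_xf$, $\partial_\alpha f$ and $\partial_xg$ are Lipschitz in $(x,\mu,\alpha)$. If $X$ and $X'$ have laws $\mu$ and $\mu'$, then
\begin{multline*}
\EE\bigl|\partial_\mu f(t,x',\mu',\alpha')(X')-\partial_\mu f(t,x,\mu,\alpha)(X)\bigr|^2\\
\le L\bigl(|x'-x|^2+|\alpha'-\alpha|^2+\EE|X'-X|^2\bigr),
\end{multline*}
and the same holds for $g$, without the variable $\alpha$.
\vskip 4pt

(B4) There is $\lambda>0$ such that, if $\tilde X$ and $\tilde X'$ have laws $\mu$ and $\mu'$, then
\begin{multline*}
f(t,x',\mu',\alpha')-f(t,x,\mu,\alpha)\ge\partial_{(x,\alpha)}f(t,x,\mu,\alpha)\cdot(x'-x,\alpha'-\alpha)\\
+\tilde\EE\bigl[\partial_\mu f(t,x,\mu,\alpha)(\tilde X)\cdot(\tilde X'-\tilde X)\bigr]+\lambda|\alpha'-\alpha|^2,
\end{multline*}
and the same holds for $g$, without the terms in $\alpha$.
\vskip 4pt

The inequalities in (B3) and (B4) involve only the joint law of the two random variables, so they may be used on any probability space.

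\subsection{The Hamiltonian and the Coupled System}
Let $H=b\cdot y+\sigma\cdot z+f$, so that
\[
\partial_\alpha H(t,x,\mu,y,z,\alpha)=b_3^\dagger(t)y+\sigma_3^\dagger(t)z+\partial_\alpha f(t,x,\mu,\alpha).
\]
By (B3) and (B4), $H$ is convex in $\alpha$, and $\alpha\mapsto\partial_\alpha H$ satisfies the hypotheses of Lemma \ref{le:zar} on $\RR^k$ with $\kappa=2\lambda$. Its unique zero $\hat\alpha(t,x,\mu,y,z)$ is therefore the unique minimizer of $H$. The function $\hat\alpha$ is Borel, being the limit of the iterates started from $0$. The last claim of the lemma, with $a=0$, gives
\begin{equation}
\label{eq:growth}
|\hat\alpha(t,x,\mu,y,z)|\le C(1+|x|+\|\mu\|_2+|y|+|z|).
\end{equation}

With $\mu_t=\PP_{X_t}$ and $\alpha_t=\hat\alpha(t,X_t,\mu_t,Y_t,Z_t)$, the system to be solved is
\begin{equation}
\label{eq:fbsde}
\left\{
\begin{aligned}
dX_t&=b(t,X_t,\mu_t,\alpha_t)\,dt+\sigma(t,X_t,\mu_t,\alpha_t)\,dW_t,\qquad X_0=\xi,\\
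dY_t&=-\bigl\{b_1^\dagger(t)\EE[Y_t]+b_2^\dagger(t)Y_t+\sigma_1^\dagger(t)\EE[Z_t]+\sigma_2^\dagger(t)Z_t\bigr\}dt+Z_t\,dW_t\\
&\quad-\bigl\{\partial_xf(t,X_t,\mu_t,\alpha_t)+\tilde\EE\bigl[\partial_\mu f(t,\tilde X_t,\mu_t,\tilde\alpha_t)(X_t)\bigr]\bigr\}dt,\\
Y_T&=\partial_xg(X_T,\mu_T)+\tilde\EE\bigl[\partial_\mu g(\tilde X_T,\mu_T)(X_T)\bigr].
\end{aligned}
\right.
\end{equation}
As in \cite{CD}, solutions $(X,Y,Z)$ are sought in $\bS^2\times\bS^2\times\HH^{2,d\times m}$. For any such triple, \eqref{eq:growth} shows that $\alpha\in\UU$.

\subsection{Main Result}

\begin{theorem}[Carmona and Delarue]
\label{th:main}
Assume \emph{(B1--4)}. For every $\xi\in L^2(\Omega,\cF_0,\PP;\RR^d)$, and in particular for every deterministic initial point, the system \eqref{eq:fbsde} has exactly one solution.
\end{theorem}

\begin{proof}
\textit{First Step: the system in operator form.}
Let $\KK=\HH^{2,d}\times\HH^{2,d\times m}$. Let $\XX$ be the Hilbert space of progressively measurable $\RR^d$-valued processes with
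\[
\|p\|_{\XX}^2=\EE\biggl[\int_0^T|p_t|^2dt+|p_T|^2\biggr]<\infty .
\]
Thus the terminal value is a separate coordinate of an element of $\XX$. We view $\xi$ as a constant process, and set $c=(b_0,\sigma_0)\in\KK$. Define bounded linear operators $I:\KK\to\XX$, $A:\XX\to\KK$ and $B:\UU\to\KK$ by
\begin{align*}
I(u,v)_t&=\int_0^tu_s\,ds+\int_0^tv_s\,dW_s,\\
(AX)_t&=\bigl(b_1(t)\EE[X_t]+b_2(t)X_t,\ \sigma_1(t)\EE[X_t]+\sigma_2(t)X_t\bigr),\\
(B\alpha)_t&=\bigl(b_3(t)\alpha_t,\ \sigma_3(t)\alpha_t\bigr).
\end{align*}
By Doob's inequality, $I$ is even bounded from $\KK$ to $\bS^2$. For $P=(Y,Z)\in\KK$ we have $(B^*P)_t=b_3^\dagger(t)Y_t+\sigma_3^\dagger(t)Z_t$. The process $A^*P$ equals the first expression in braces in \eqref{eq:fbsde} for $t<T$, and $(A^*P)_T=0$.

The nonlinear terms are collected in a map $G=(G_1,G_2)$. For $(X,\alpha)\in\XX\times\UU$, $\mu_t=\PP_{X_t}$ and $t<T$, put
\begin{align*}
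G_1(X,\alpha)_t&=\partial_xf(t,X_t,\mu_t,\alpha_t)+\tilde\EE\bigl[\partial_\mu f(t,\tilde X_t,\mu_t,\tilde\alpha_t)(X_t)\bigr],\\
G_1(X,\alpha)_T&=\partial_xg(X_T,\mu_T)+\tilde\EE\bigl[\partial_\mu g(\tilde X_T,\mu_T)(X_T)\bigr],\\
G_2(X,\alpha)_t&=\partial_\alpha f(t,X_t,\mu_t,\alpha_t).
\end{align*}
We need three facts, proved in the next three subsections.

\begin{lemma}
\label{le:transpose}
For $p\in\XX$, the equation
\begin{equation}
\label{eq:backward}
Y_t=p_T+\int_t^Tp_s\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T,
\end{equation}
has a unique solution in $\bS^2\times\HH^{2,d\times m}$. This solution is $(Y,Z)=I^*p$, and $\|Y\|_{\bS^2}\le C\|p\|_\XX$.
\end{lemma}

\begin{lemma}
\label{le:volterra}
Let $K=AI$. Then $\Id-K$ has a bounded inverse on $\KK$.
\end{lemma}

\begin{lemma}
\label{le:G}
The map $G$ is Lipschitz from $\XX\times\UU$ into itself. For $\theta=(X,\alpha)$ and $\theta'=(X',\alpha')$,
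\begin{equation}
\label{eq:monotone}
\langle G(\theta')-G(\theta),\theta'-\theta\rangle\ge2\lambda\|\alpha'-\alpha\|_\UU^2 .
\end{equation}
\end{lemma}

By Lemma \ref{le:transpose} and the definition of $\hat\alpha$, solving \eqref{eq:fbsde} is the same as finding $(X,P,\alpha)\in\XX\times\KK\times\UU$, with $P=(Y,Z)$, such that
\begin{align}
X&=\xi+I(c+AX+B\alpha),\label{eq:1}\\
P&=I^*\bigl(A^*P+G_1(X,\alpha)\bigr),\label{eq:2}\\
0&=B^*P+G_2(X,\alpha).\label{eq:3}
\end{align}
Indeed, \eqref{eq:1} and \eqref{eq:2} supply the versions of $X$ and $Y$ in $\bS^2$, and \eqref{eq:3} says that $\alpha_t=\hat\alpha(t,X_t,\mu_t,Y_t,Z_t)$ for $dt\otimes d\PP$-almost every $(t,\omega)$.
\vskip 4pt

\textit{Second Step: elimination of $X$ and $P$.}
Set $R=I(\Id-K)^{-1}$. Equation \eqref{eq:1} holds if and only if $X=\xi+Iw$ for some $w\in\KK$ with $(\Id-K)w=c+A\xi+B\alpha$. So it is equivalent to
\[
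X=X^0+RB\alpha,\qquad\text{where }X^0=\xi+R(c+A\xi).
\]
Equation \eqref{eq:2} reads $(\Id-K^*)P=I^*G_1(X,\alpha)$. The transpose of an invertible operator is invertible, so \eqref{eq:2} is equivalent to
\[
P=R^*G_1(X,\alpha).
\]
Define $\Lambda:\UU\to\XX\times\UU$ by $\Lambda\alpha=(RB\alpha,\alpha)$, and put $\theta^\alpha=(X^0,0)+\Lambda\alpha$. After these substitutions, \eqref{eq:3} becomes
\[
F(\alpha)=0,\qquad\text{where }F(\alpha)=\Lambda^*G(\theta^\alpha).
\]
The solutions of \eqref{eq:fbsde} are thus in bijection with the zeros of $F$.
\vskip 4pt

\textit{Third Step: conclusion.}
The map $F:\UU\to\UU$ is Lipschitz because $G$ is. Since $\Lambda(\alpha'-\alpha)=\theta^{\alpha'}-\theta^\alpha$, inequality \eqref{eq:monotone} gives
\[
\langle F(\alpha')-F(\alpha),\alpha'-\alpha\rangle=\langle G(\theta^{\alpha'})-G(\theta^\alpha),\theta^{\alpha'}-\theta^\alpha\rangle\ge2\lambda\|\alpha'-\alpha\|_\UU^2 .
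\]
By Lemma \ref{le:zar}, $F$ has exactly one zero.
\end{proof}

\subsection{Proof of Lemma \ref{le:transpose}}
Put $\zeta=p_T+\int_0^Tp_s\,ds$. Conditioning on $\cF_t$ shows that a solution of \eqref{eq:backward} must satisfy $Y_t=\EE[\zeta\,|\,\cF_t]-\int_0^tp_s\,ds$. Taking $t=0$ then shows that $Z$ must be the integrand in \eqref{eq:mrt}. Conversely, these two formulas define a solution, and Doob's inequality bounds $\|Y\|_{\bS^2}$.

Let $(u,v)\in\KK$. By Fubini's theorem and conditioning on $\cF_s$,
\[
\langle p,I(u,0)\rangle=\EE\int_0^Tu_s\cdot\Bigl(p_T+\int_s^Tp_t\,dt\Bigr)ds=\EE\int_0^Tu_s\cdot Y_s\,ds .
\]
The process $M=I(0,v)$ is a martingale, so $\EE[p_t\cdot M_t]=\EE[p_t\cdot M_T]$. With \eqref{eq:mrt} and It\^o's isometry, this gives
\[
\langle p,I(0,v)\rangle=\EE[\zeta\cdot M_T]=\EE\int_0^Tv_s\cdot Z_s\,ds .
\]
Adding the two identities yields $I^*p=(Y,Z)$. \qed

\subsection{Proof of Lemma \ref{le:volterra}}
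By (B1), the Cauchy-Schwarz inequality and It\^o's isometry, there is a constant $C_0$ such that $\EE|(Kw)_t|^2\le C_0\,\EE\int_0^t|w_s|^2ds$ for $w\in\KK$. Hence the functions $\varphi_n(t)=\EE\int_0^t|(K^nw)_s|^2ds$ satisfy
\[
\varphi_0(t)\le\|w\|_\KK^2,\qquad\varphi_{n+1}(t)\le C_0\int_0^t\varphi_n(s)\,ds .
\]
By induction, $\|K^n\|^2\le(C_0T)^n/n!$. The series $\sum_{n\ge0}K^n$ therefore converges in operator norm, and its sum is the inverse of $\Id-K$. \qed

\subsection{Proof of Lemma \ref{le:G}}
We treat the terms in $f$, at a time $t$ for which $X_t$, $X'_t$, $\alpha_t$ and $\alpha'_t$ are square integrable. The terms in $g$ are treated identically at time $T$. Write
\[
D_t=\partial_\mu f(t,\tilde X_t,\mu_t,\tilde\alpha_t)(X_t),\qquad D'_t=\partial_\mu f(t,\tilde X'_t,\mu'_t,\tilde\alpha'_t)(X'_t),
\]
where $\mu'_t=\PP_{X'_t}$. Applying (B3) with the tilde variables frozen, and then integrating them out, we get
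\[
\tilde\EE\,\EE|D'_t-D_t|^2\le2L\,\EE\bigl[|X'_t-X_t|^2+|\alpha'_t-\alpha_t|^2\bigr].
\]
The choice $\theta'=0$ and (B2) show that $D_t$ is square integrable on the product space. So $\tilde\EE[D_t]$ is well defined. It is a Borel function of $(t,X_t)$ by Remark \ref{re:version}, hence progressively measurable. By Jensen's inequality, the bound above also holds for $\EE|\tilde\EE[D'_t]-\tilde\EE[D_t]|^2$. The terms $\partial_xf$ and $\partial_\alpha f$ obey a bound of the same form, by (B3) and $W_2^2(\mu_t,\mu'_t)\le\EE|X'_t-X_t|^2$. Finally, $G(0)$ is bounded by (B2). Integration in $t$ shows that $G$ maps $\XX\times\UU$ into itself and is Lipschitz.

Next let $\Phi(\theta)=\EE[\int_0^Tf(t,X_t,\mu_t,\alpha_t)\,dt+g(X_T,\mu_T)]$, which is finite by (B2). Apply (B4) at the points $(X_t,\mu_t,\alpha_t)$ and $(X'_t,\mu'_t,\alpha'_t)$, with the coupling $(\tilde X_t,\tilde X'_t)$, and take expectations. Exchanging the two copies of the variables gives
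\[
\EE\,\tilde\EE\bigl[\partial_\mu f(t,X_t,\mu_t,\alpha_t)(\tilde X_t)\cdot(\tilde X'_t-\tilde X_t)\bigr]=\EE\bigl[\tilde\EE[D_t]\cdot(X'_t-X_t)\bigr].
\]
After integrating in $t$ and adding the inequality for $g$, we obtain
\begin{equation}
\label{eq:convex}
\Phi(\theta')-\Phi(\theta)\ge\langle G(\theta),\theta'-\theta\rangle+\lambda\|\alpha'-\alpha\|_\UU^2 .
\end{equation}
Adding to \eqref{eq:convex} the same inequality with $\theta$ and $\theta'$ interchanged gives \eqref{eq:monotone}. \qed

\subsection{Optimality and Stability}
The proof of the theorem is now complete. The maximum principle and the stability estimate, on which the two earlier methods rest, follow from it for this model.

\begin{corollary}
\label{co:main}
Assume \emph{(B1--4)}, and let $(X,Y,Z)$ be the solution of \eqref{eq:fbsde}, with control $\alpha$.
\begin{enumerate}
\item For every $\beta\in\UU$, $J(\beta)\ge J(\alpha)+\lambda\|\beta-\alpha\|_\UU^2$. In particular, $\alpha$ is the unique optimal control.
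\item If $(X',Y',Z')$ and $\alpha'$ correspond to another initial condition $\xi'$, then
\[
\|X'-X\|_{\bS^2}+\|Y'-Y\|_{\bS^2}+\|Z'-Z\|_{\HH^{2,d\times m}}+\|\alpha'-\alpha\|_\UU\le C\|\xi'-\xi\|_{L^2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The state equation \eqref{eq:state} is \eqref{eq:1}, so $J(\beta)=\Phi(\theta^\beta)$. The first claim then follows from \eqref{eq:convex}, because $\langle G(\theta^\alpha),\theta^\beta-\theta^\alpha\rangle=\langle F(\alpha),\beta-\alpha\rangle=0$.

For the second, write $F_\xi$ for $F$. It depends on $\xi$ only through $X^0$, which is a continuous affine function of $\xi$. As $G$ is Lipschitz, Lemma \ref{le:zar} gives
\[
2\lambda\|\alpha'-\alpha\|_\UU\le\|F_\xi(\alpha')\|_\UU=\|F_\xi(\alpha')-F_{\xi'}(\alpha')\|_\UU\le C\|\xi'-\xi\|_{L^2}.
\]
The formulas $X=X^0+RB\alpha$ and $P=R^*G_1(X,\alpha)$ transfer this bound to $X'-X$ in $\XX$ and to $P'-P$ in $\KK$. The bounds in $\bS^2$ follow from \eqref{eq:1}, \eqref{eq:2} and Lemma \ref{le:transpose}.
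\end{proof}

\begin{remark}
In \cite{CD} the system is also solved with square integrable inputs added to the drift, the volatility, the driver and the terminal condition. Such inputs add a fixed element of $\KK$ to $c$ and a fixed element of $\XX$ to $G_1$. This affects neither the Lipschitz property of $G$ nor \eqref{eq:monotone}. Theorem \ref{th:main} and Corollary \ref{co:main}(2) therefore hold in that setting with the same proofs, the norm of the difference of the inputs being added to $\|\xi'-\xi\|_{L^2}$.
\end{remark}

\end{document}
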